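\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Global amplitude death of oscillators with distributed-delay coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regions of amplitude death for delay-coupled Stuart-Landau oscillators are usually found by linearization, which does not exclude oscillations of finite amplitude. This paper proves that, under explicit conditions, every solution tends to zero throughout the region of linear stability. For a discrete delay this holds for all parameter values. For zero coupling phase it holds for all coupling strengths, mean delays and widths of the distribution, provided the oscillator frequency satisfies $\omega_0\geq 6$ for a uniform kernel, or $\omega_0\geq 9.8$ for a gamma kernel of integer order. Conditions are also given for non-zero phases, arbitrary kernels of bounded support, and networks. A necessary and sufficient condition is obtained for global amplitude death at all mean delays. For the weak kernel with zero phase the region of global amplitude death is found exactly. It coincides with the linear region if and only if $\omega_0\geq 1$; for slower oscillators, periodic solutions can coexist with the stable steady state.
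\end{abstract}

\section{Introduction}

Interacting self-sustained oscillators serve as models of lasers, electronic circuits, chemical reactions and neural populations \cite{PRK01}. When the interaction is strong, it can stop the oscillations altogether, an effect known as amplitude death \cite{SPR12}. With instantaneous diffusive coupling this requires a frequency mismatch \cite{AEK90}, but Ramana Reddy {\it et al.} \cite{RSJ98} showed that a time delay makes it possible for identical oscillators. In applications where the aim is to remove an unwanted rhythm, the coupling is switched on when the oscillations are already fully developed. One then needs the steady state to attract solutions that start far away from it.

In this paper we consider the system
\begin{equation}\label{SL}
\begin{aligned}
\dot z_1&=(1+i\omega_0)z_1-|z_1|^2z_1+Ke^{i\theta}\left[\int_0^\infty g(u)z_2(t-u)\,du-z_1\right],\\
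\dot z_2&=(1+i\omega_0)z_2-|z_2|^2z_2+Ke^{i\theta}\left[\int_0^\infty g(u)z_1(t-u)\,du-z_2\right],
\end{aligned}
\end{equation}
with $z_{1,2}\in\mathbb C$, frequency $\omega_0>0$, coupling strength $K>0$ and coupling phase $\theta$. The kernel $g$ is a probability distribution on $[0,\infty)$, possibly containing delta functions, with mean $0<\tau<\infty$. We speak of {\it local amplitude death} if all characteristic roots of the steady state $z_1=z_2=0$ have negative real parts. We speak of {\it global amplitude death} if, in addition, every solution with a bounded continuous history tends to zero.

Atay \cite{Atay03} found for $\theta=0$ that spreading the delay merges the islands of local amplitude death into a region that is unbounded in $\tau$. Kyrychko, Blyuss and Sch\"oll \cite{KBS11} included the coupling phase and obtained the stability boundaries for uniform and gamma kernels. Later work has treated detuned oscillators \cite{KBS13}, networks with variable delays \cite{GZS14}, and asymmetric networks with general kernels \cite{ZYQL24}. All of these stability regions come from the linearized system. Atay \cite{Atay03} reported simulations suggesting that the origin is the only attractor, and in \cite{Atay03b} he derived non-local sufficient conditions by averaging, for discrete delays and asymptotically weak nonlinearity and coupling. In control theory, the passage from linear to global stability is known as the Aizerman problem. It has been studied for real delay equations of low order \cite{Ras04,Alt08} and for delay systems with positive Green's functions \cite{Gil03}. To our knowledge, it has not been shown that the death regions of (\ref{SL}) are regions of global attraction, even for the discrete delay of \cite{RSJ98}.

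We go beyond these results in three ways. First, we prove that local amplitude death implies global amplitude death for broad classes of kernels, right up to the stability boundary and with no small parameter. Second, we characterize exactly when global amplitude death occurs for every mean delay. Finally, we show that the implication can fail, and for the weak kernel with $\theta=0$ we determine precisely where it does. The tools are the multiplier method of Popov \cite{Pop61}, O'Shea \cite{OSh67} and Zames and Falb \cite{ZF68}, and a phase inequality of Hermite-Biehler type \cite{Lev64}. The new step is to build the multiplier from the derivative of the characteristic function, so that linear stability itself supplies the required frequency inequality.

Section~\ref{Gen} develops this method for a general kernel. It is applied to uniform kernels in Sec.~\ref{UD} and to gamma kernels in Sec.~\ref{GaD}. Section~\ref{Disc} summarizes the results and the cases that remain open.

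\section{General distributed delay}\label{Gen}

Let us set
\[
c=Ke^{i\theta},\qquad m=a+ib,\qquad a=K\cos\theta-1,\qquad b=K\sin\theta-\omega_0,
\]
and note that $a<K$. With $z=(z_1,z_2)$, $Sz=(z_2,z_1)$ and $N(z)=(|z_1|^2z_1,|z_2|^2z_2)$, the system (\ref{SL}) becomes
\begin{equation}\label{vec}
\dot z+mz-cS(g*z)+N(z)=0.
\end{equation}
The in-phase and anti-phase modes $z_\pm=(z_1\pm z_2)/\sqrt2$ have the characteristic functions
\begin{equation}\label{char}
\Delta_\pm(\lambda)=\lambda+m\mp cG(\lambda),\qquad G(\lambda)=\int_0^\infty e^{-\lambda u}g(u)\,du.
\end{equation}
Local amplitude death means that neither function has a zero with $\Rea\lambda\geq0$. Any such zero would lie in the disc $|\lambda+m|\leq K$.

\paragraph{A frequency criterion.}
We begin by adapting the multiplier method \cite{Pop61,OSh67,ZF68,KS02} to the complex system (\ref{vec}). Let $q>0$, $w\in\mathbb C$, and let $h$ be a complex measure on $\mathbb R$ with total variation $\|h\|$. We call
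\begin{equation}\label{mult}
M_\pm(\omega)=w+iq\omega\pm\hat h(\omega),\qquad \hat h(\omega)=\int e^{-i\omega u}h(du),
\end{equation}
an {\it admissible multiplier} if $\|h\|\leq\Rea w$. Suppose that an admissible multiplier satisfies
\begin{equation}\label{freq}
\Rea\left[\overline{M_\pm(\omega)}\,\Delta_\pm(i\omega)\right]>0\qquad\mbox{for all }\omega\in\mathbb R\mbox{ and both signs}.
\end{equation}
The left-hand side is continuous and equals $q\omega^2+O(|\omega|)$ at infinity, so it is bounded below by some $\varepsilon>0$.

Take a solution with a bounded continuous history on $(-\infty,0]$. Let $B$ exceed both $\sqrt{K-a}$ and the supremum of $|z_{1,2}|$ over the history. At the first time when some $|z_j|$ reached $B$ we would have $d|z_j|/dt\leq(K-a-B^2)B<0$, which is impossible. Hence the solution exists for all $t>0$, and $z$ and $\dot z$ are bounded there.

For $t_1>1$, let $\chi$ equal $1$ on $[1,t_1]$, vanish outside $[0,t_1+1]$, and interpolate linearly in between. The function $y=\chi z$ has compact support and satisfies
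\begin{equation}\label{cut}
\dot y+my-cS(g*y)+N(y)=f,
\end{equation}
where
\[
f=\dot\chi z+(\chi^3-\chi)N(z)+cS\int_0^\infty[\chi(t)-\chi(t-u)]\,z(t-u)\,g(u)\,du.
\]
The first two terms of $f$ are bounded and supported on two unit intervals. In the third, $\int|\chi(t)-\chi(t-u)|\,dt\leq2u$, and $g$ has a finite mean. Thus $\|f\|_{L^1}$ is bounded independently of $t_1$. The same is true of $\|v\|_{L^\infty}$, where
\[
v=q\dot y+wy+S(h*y).
\]
We now pair (\ref{cut}) with $v$, using $\langle v,y\rangle=\Rea\sum_j\int_{\mathbb R}\bar v_jy_j\,dt$ and $\|y\|_r^r=\sum_j\int_{\mathbb R}|y_j|^r dt$. By Plancherel's theorem, the linear terms give
\[
\langle v,\dot y+my-cS(g*y)\rangle=\frac1{2\pi}\sum_\pm\int\Rea\left[\overline{M_\pm}\Delta_\pm\right]|\hat y_\pm|^2d\omega\geq\varepsilon\|y\|_2^2.
\]
In the nonlinear term $\langle\dot y,N(y)\rangle=0$, because the integrand is the derivative of $\sum_j|y_j|^4/4$. The inequalities of H\"older and Young then give
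\[
\langle v,N(y)\rangle\geq\Rea w\,\|y\|_4^4-\|h*y\|_4\|y\|_4^3\geq(\Rea w-\|h\|)\|y\|_4^4\geq0.
\]
Therefore $\varepsilon\|y\|_2^2\leq\langle v,f\rangle$, which stays bounded as $t_1\to\infty$. So $z$ is square integrable on $[1,\infty)$, and since $\dot z$ is bounded, $z(t)\to0$. This proves the following criterion.

\begin{theorem}\label{T1}
If an admissible multiplier satisfies (\ref{freq}), then every solution of (\ref{SL}) with a bounded continuous history tends to zero.
\end{theorem}

\paragraph{The multiplier supplied by linear stability.}
Assume local amplitude death, and let $\Delta$ be either of $\Delta_\pm$. Suppose first that $g$ is supported in $[0,U]$, so that $\Delta$ is entire. The function
\[
\Theta(\lambda)=e^{-\lambda U}\,\frac{\overline{\Delta(-\bar\lambda)}}{\Delta(\lambda)}
=\frac{e^{-\lambda U}(\bar m-\lambda)\mp\bar c\int_0^Ue^{-\lambda(U-u)}g(u)\,du}{\Delta(\lambda)}
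\]
is analytic for $\Rea\lambda\geq0$. It is bounded there, since the numerator has modulus at most $|\lambda|+|m|+K$, while $|\Delta|\geq|\lambda|-|m|-K$ and $\Delta\neq0$. It has modulus one on the imaginary axis and tends to zero along the positive real axis. By the Phragm\'en-Lindel\"of principle, $|\Theta|<1$ for $\Rea\lambda>0$. Near each point of the imaginary axis, the function
\[
\log|\Theta(x+i\omega)|=-xU+\log|\Delta(-x+i\omega)|-\log|\Delta(x+i\omega)|
\]
is thus harmonic, zero for $x=0$ and negative for $x>0$. By Hopf's lemma its $x$-derivative at $x=0$ is strictly negative, which says that $\Rea(\Delta'/\Delta)(i\omega)>-U/2$.

Suppose next that $g$ is a gamma kernel,
\begin{equation}\label{GD}
g(u)=\frac{\alpha^pu^{p-1}e^{-\alpha u}}{(p-1)!},\qquad G(\lambda)=\frac{\alpha^p}{(\lambda+\alpha)^p},\qquad\tau=\frac p\alpha,
\end{equation}
where $\alpha>0$ and, throughout the paper, $p$ is a positive integer. Then $(\lambda+\alpha)^p\Delta(\lambda)$ is a polynomial whose zeros $\lambda_j$ all have negative real parts. Taking its logarithmic derivative gives
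\begin{equation}\label{phaseG}
\Rea\frac{\Delta'(i\omega)}{\Delta(i\omega)}+\frac{p\alpha}{\alpha^2+\omega^2}=\sum_j\Rea\frac1{i\omega-\lambda_j}>0.
\end{equation}
In both cases we have obtained
\begin{equation}\label{phase}
\Rea\frac{\Delta_\pm'(i\omega)}{\Delta_\pm(i\omega)}+\beta_0>0,\qquad
\beta_0=\begin{cases}U/2&\mbox{for a kernel supported in }[0,U],\\ \tau&\mbox{for a gamma kernel}.\end{cases}
\end{equation}

For $\beta\geq\beta_0$ we now choose
\begin{equation}\label{nat}
M_\pm(\omega)=\Delta_\pm'(i\omega)+\beta\Delta_\pm(i\omega)=1+\beta(i\omega+m)\mp c\int_0^\infty e^{-i\omega u}(\beta-u)g(u)\,du.
\end{equation}
Then $\Rea[\overline{M_\pm}\Delta_\pm]=|\Delta_\pm|^2[\Rea(\Delta_\pm'/\Delta_\pm)+\beta]$, so (\ref{freq}) follows from (\ref{phase}). Moreover, (\ref{nat}) has the form (\ref{mult}) with $q=\beta$, $w=1+\beta m$ and $h(du)=-c(\beta-u)g(u)\,du$. Writing out the condition $\|h\|\leq\Rea w$, we arrive at the central result.

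\begin{theorem}\label{T2}
Let $g$ have bounded support or be a gamma kernel. If
\begin{equation}\label{main}
K\int_0^\infty|u-\beta|\,g(u)\,du\leq1+a\beta\qquad\mbox{for some }\beta\geq\beta_0,
\end{equation}
then local amplitude death implies global amplitude death.
\end{theorem}

Condition (\ref{main}) involves neither $\omega_0$ nor the distance to the stability boundary. For example, when $\theta=0$ it holds with $\beta=1$ for every $K$ and every kernel supported in $[0,2]$, whatever its shape.

Theorems~\ref{T1} and~\ref{T2} also hold for networks. Replace $S$ in (\ref{vec}) by a row-stochastic matrix $A$ that has a positive stationary vector $\pi$ and is normal on $\ell^2(\pi)$. This includes all undirected networks with coupling normalized by the degree, and directed rings. Weight the sums over $j$ by $\pi_j$. By Jensen's inequality $A$ is a contraction on $\ell^4(\pi)$ and on $\ell^\infty$, and it has an orthonormal basis of eigenvectors. These are the only properties of $S$ used above, and the signs $\pm$ are simply replaced by the eigenvalues of $A$.

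\paragraph{A necessary condition.}
We return to two oscillators, and from now on in this section let $g$ be a gamma kernel or a kernel symmetric about its mean. A symmetric kernel is supported in $[0,2\tau]$, so we may take $\beta_0=\tau$ in both cases. Put $T(\omega)=p\alpha/(\alpha^2+\omega^2)$ for a gamma kernel and $T(\omega)=\tau$ for a symmetric one. On the imaginary axis,
\[
\Rea\left[\overline{(G'+TG)}\,G\right]=0,
\]
because $\Rea(G'/G)=-T$ in the first case and $e^{i\omega\tau}G(i\omega)$ is real in the second. Hence, for $\Delta_\sigma=\lambda+m-\sigma cG$ with real $\sigma$, the expression $\Rea[\overline{(\Delta_\sigma'+T\Delta_\sigma)}\Delta_\sigma]$ at $\lambda=i\omega$ has no term in $\sigma^2$. Under local amplitude death it is positive at $\sigma=\pm1$, by (\ref{phaseG}) or (\ref{phase}), and so it is positive for all $\sigma\in[-1,1]$. No zero of $\Delta_\sigma$ can therefore reach the imaginary axis as $\sigma$ goes from $1$ to $0$, and the zero $-m$ of $\Delta_0$ must lie in the left half-plane. Thus, for these kernels,
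\begin{equation}\label{apos}
\mbox{local amplitude death implies }a>0.
\end{equation}

\paragraph{Removing the restriction on the width.}
Condition (\ref{main}) can fail for wide kernels. If $\omega_0$ is not too small, this can be repaired by changing the multiplier at low frequencies. Let $k(u)=(\tau-u)g(u)$, extended by zero to $u<0$, be a function of bounded variation with
\begin{equation}\label{etaV}
\int|k(u)|\,du\leq\eta\tau,\qquad\|k'\|\leq V,
\end{equation}
where $k'$ is the distributional derivative. The constants $\eta$ and $V$ are unchanged when the kernel is rescaled in time. Assume local amplitude death, together with
\begin{equation}\label{fast}
\cos\theta>\eta,\qquad\omega_0\geq2+\frac V{\cos\theta}+\frac{1+\sin\theta}{\cos\theta-\eta}.
\end{equation}
If $K\eta\tau\leq1+a\tau$, then Theorem~\ref{T2} applies with $\beta=\tau$. Otherwise $\tau[1-K(\cos\theta-\eta)]>1$, and hence
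\begin{equation}\label{exc}
\tau>1,\qquad K<\frac1{\cos\theta-\eta}.
\end{equation}
In this case put $\Omega=V/\cos\theta$, $q=\tau$, $w=1+\tau m$, and
\[
\hat h(\omega)=-\frac{c\,\omega\,\hat k(\omega)}{\Omega+|\omega-\Omega|}.
\]
Here $i\omega\hat k$ is the Fourier transform of $k'$. The function $1/(\Omega+|x|)=\int_0^\infty e^{-s\Omega}e^{-s|x|}ds$ is the transform of a mixture of Cauchy densities of total mass $1/\Omega$, and a shift in frequency does not change the total variation. So $\hat h$ is the transform of a measure with
\[
\|h\|\leq KV/\Omega=1+a\leq1+a\tau,
\]
where we have used (\ref{apos}) and (\ref{exc}). The multiplier is therefore admissible.

For $\omega\geq\Omega$ it coincides with (\ref{nat}) for $\beta=\tau$, and (\ref{freq}) holds. For $\omega\leq\Omega$, conditions (\ref{fast}) and (\ref{exc}) give $\omega+b\leq-(K+2)$. Since $1+a\leq K$, it follows that
\[
|i\omega+m|^2\geq a^2+(K+2)^2>(2+a)^2+K^2.
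\]
Write $M_\pm=\tau(i\omega+m)(1+\xi_1)$ and $\Delta_\pm=(i\omega+m)(1+\xi_2)$. Then $|\xi_1|\leq(2+a)/|i\omega+m|$ and $|\xi_2|\leq K/|i\omega+m|$, so $|\xi_1|^2+|\xi_2|^2<1$. The arguments of $M_\pm$ and $\Delta_\pm$ thus differ by at most $\arcsin|\xi_1|+\arcsin|\xi_2|<\pi/2$, and (\ref{freq}) holds again. Theorem~\ref{T1} now gives the following.

\begin{theorem}\label{T3}
Let $g$ be a gamma kernel or a symmetric kernel, and let (\ref{etaV}) and (\ref{fast}) hold. Then local amplitude death implies global amplitude death for every $K$.
\end{theorem}

\section{Uniformly distributed delay}\label{UD}

Our first application is to the kernel equal to $1/(2\rho)$ on $[\tau-\rho,\tau+\rho]$ and to zero elsewhere, with $0\leq\rho\leq\tau$. Its transform is
\[
G(i\omega)=e^{-i\omega\tau}\,\frac{\sin\omega\rho}{\omega\rho},
\]
and $\rho=0$ stands for the discrete delay. The kernel is symmetric, so by (\ref{apos}) we may assume $0<a<K$.

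For $\rho=0$, the left-hand side of (\ref{main}) vanishes at $\beta=\tau$. For $\rho>0$ we take $\beta=\tau+\rho a/K$, which gives
\[
\int|u-\beta|\,g(u)\,du=\frac{\rho^2+(\beta-\tau)^2}{2\rho}=\frac{\rho(K^2+a^2)}{2K^2},
\]
and (\ref{main}) reduces to $\rho(K^2-a^2)\leq2K(1+a\tau)$. The function $k$ jumps from $0$ to $1/2$, decreases linearly to $-1/2$, and jumps back to $0$. Since $\int|k|=\rho/2$, the bounds (\ref{etaV}) hold with $\eta=1/2$ and $V=2$. Theorems~\ref{T2} and~\ref{T3} take the following form.

\begin{theorem}\label{T4}
For the uniform kernel, local and global amplitude death are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $\rho=0$, with arbitrary $K$, $\theta$, $\tau$ and $\omega_0$;
\item[(b)] $\rho(K^2-a^2)\leq2K(1+a\tau)$, with arbitrary $\omega_0$;
\item[(c)] $\cos\theta>1/2$ and $\displaystyle\omega_0\geq2+\frac2{\cos\theta}+\frac{1+\sin\theta}{\cos\theta-1/2}$, with arbitrary $K$, $\tau$ and $\rho$.
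\end{itemize}
For $\theta=0$, case (c) is the condition $\omega_0\geq6$.
\end{theorem}

By (a), no oscillations survive anywhere in the death islands of two identical oscillators found in \cite{RSJ98}. By (c), the same is true of the entire death regions in the $(K,\tau)$ plane computed for $\omega_0=30$ in \cite{Atay03} and for $\omega_0=20$ in \cite{KBS11}. Case (b) covers all coupling phases when $K\rho\leq2$, and all delays and widths when $a\geq(\sqrt2-1)K$.

Next, we turn to the finding of \cite{Atay03,KBS11} that a sufficiently wide distribution can give amplitude death for any mean delay. The argument does not depend on the shape of the kernel. We therefore take any $g$ and consider its translates $g(u-s)$, $s\geq0$, whose transforms are $e^{-\lambda s}G(\lambda)$. The relevant condition is
\begin{equation}\label{gain}
a>0\qquad\mbox{and}\qquad K|G(i\omega)|<|i\omega+m|\quad\mbox{for all }\omega\in\mathbb R.
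\end{equation}
At the linear level this is the usual small-gain condition for delay-independent stability, and the idea behind it is outlined in \cite{Atay03}.

Suppose that (\ref{gain}) holds. Rouch\'e's theorem on large half-discs gives local amplitude death for every translate. The multiplier $M_\pm=i\omega+m$ is admissible with $h=0$, and
\[
\Rea\left[\overline{M_\pm}\Delta_\pm\right]\geq|i\omega+m|\left(|i\omega+m|-K|G(i\omega)|\right)>0,
\]
so the death is global by Theorem~\ref{T1}.

Conversely, suppose that every translate gives local amplitude death, and put $D(\omega)=|i\omega+m|^2-K^2|G(i\omega)|^2$. If $D$ vanished at some $\omega\neq0$, a suitable choice of $s$ would make $i\omega$ a characteristic root. As $D\to+\infty$ for $|\omega|\to\infty$, we have $D>0$ for $\omega\neq0$, and $D(0)\geq0$. This excludes $a=0$, since then $D(-b)\leq0$, with $D(0)=-K^2$ if $b=0$. If $a<0$, Rouch\'e's theorem gives a zero of $\lambda+m-\sigma cG$ in the right half-plane for each $\sigma\in[0,1)$. These zeros are bounded, and letting $\sigma\to1$ contradicts local amplitude death. Hence $a>0$. Finally, $|G(i\omega)|^2$ is even and differentiable, so $D(0)=0$ would force $D'(0)=2b=0$ and then $a=K$, which is impossible. This establishes (\ref{gain}).

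\begin{theorem}\label{T5}
For any kernel and any coupling phase, the following are equivalent: local amplitude death for all translates of the kernel; global amplitude death for all translates of the kernel; condition (\ref{gain}).
\end{theorem}

For uniform kernels of a fixed width, global amplitude death at all $\tau\geq\rho$ is thus equivalent to $a>0$ together with $K^2\sin^2(\omega\rho)/(\omega\rho)^2<a^2+(\omega+b)^2$ for all $\omega$. Setting $\omega=0$ shows that this requires
\begin{equation}\label{range}
K\cos\theta>1,\qquad2K(\cos\theta+\omega_0\sin\theta)<1+\omega_0^2.
\end{equation}
Conversely, (\ref{range}) implies that $\nu=|b|-\sqrt{K^2-a^2}$ is positive. For $|\omega|<\nu$ we have $|i\omega+m|>K$, and for $|\omega|\geq\nu$ we have $K|G(i\omega)|\leq K/(\rho\nu)$. Hence every $\rho>K/(a\nu)$ satisfies (\ref{gain}). So (\ref{range}) is exactly the range of couplings for which a sufficiently wide kernel suppresses all oscillations at all mean delays. For $\cos\theta>0$, this range is unbounded in $K$ precisely when $\tan\theta\leq-1/\omega_0$, in line with the asymmetry in $\theta$ observed in \cite{KBS11}.

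\section{Gamma distributed delay}\label{GaD}

For the kernel (\ref{GD}) we have $k=(ug)'/\alpha$, and $k$ changes sign only at $u=\tau$. Therefore
\[
\int|k(u)|\,du=\frac{2\tau g(\tau)}{\alpha}=\eta_p\tau,\qquad\eta_p=\frac{2p^pe^{-p}}{p!}.
\]
Since $\eta_{p+1}/\eta_p=(1+1/p)^p/e<1$, it follows that $\eta_p\leq\eta_1=2/e$.

The critical points of $k$ on $(0,\infty)$ solve a quadratic equation. So $k$ rises to a single maximum (by a jump at $u=0$ if $p=1$), falls to a single minimum, and returns to zero, which gives $\|k'\|=2(\max k-\min k)$. The density $g$ increases up to $u_0=\tau-1/\alpha$ and decreases afterwards. It also satisfies $g\leq\alpha$, being a convolution of $p$ exponential densities. Writing $k=(u_0-u)g+g/\alpha$ for the first estimate, we obtain
\[
\max k\leq\int_0^{u_0}g(u)\,du+1,\qquad-\min k\leq\int_\tau^\infty g(u)\,du.
\]
Thus (\ref{etaV}) holds with $\eta=2/e$ and $V=4$, and Theorems~\ref{T2} and~\ref{T3} give the next result.

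\begin{theorem}\label{T6}
For the gamma kernel (\ref{GD}), local and global amplitude death are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $\eta_pK\tau\leq1+a\tau$, with arbitrary $\omega_0$;
\item[(b)] $\cos\theta>2/e$ and $\displaystyle\omega_0\geq2+\frac4{\cos\theta}+\frac{1+\sin\theta}{\cos\theta-2/e}$, with arbitrary $K$, $\alpha$ and $p$.
\end{itemize}
For $\theta=0$, case (b) holds whenever $\omega_0\geq9.8$.
\end{theorem}

This includes the frequency $\omega_0=10$ used for the weak ($p=1$) and strong ($p=2$) kernels in \cite{KBS11}.

To see whether some restriction is really needed, we now solve the case $p=1$, $\theta=0$ completely. Here $a=K-1$, and by (\ref{apos}) we may assume $a>0$. The anti-phase mode is stable, because $\Rea\Delta_-\geq a$ for $\Rea\lambda\geq0$. The roots of the in-phase mode satisfy
\[
\lambda^2+(a+\alpha-i\omega_0)\lambda-\alpha(1+i\omega_0)=0.
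\]
By the Routh-Hurwitz criterion, $\lambda^2+(A_1+iA_2)\lambda+B_1+iB_2$ is stable if and only if $A_1>0$ and $A_1^2B_1+A_1A_2B_2>B_2^2$. Here this gives $a\omega_0^2>(a+\alpha)^2$, the region found in \cite{KBS11}. In terms of
\[
F(x)=\alpha x+\frac{Kx}{1+x^2},
\]
local amplitude death is therefore equivalent to
\begin{equation}\label{loc}
K>1,\qquad F(a^{-1/2})=\frac\alpha{\sqrt a}+\sqrt a<\omega_0.
\end{equation}
We will show that global amplitude death is equivalent to
\begin{equation}\label{glob}
K>1,\qquad\max_{0\leq x\leq a^{-1/2}}F(x)<\omega_0.
\end{equation}
To this end, write $\Delta_+(i\omega)=X+iY$, where
\[
X(\omega)=\frac{a\omega^2-\alpha^2}{\alpha^2+\omega^2},\qquad Y(\omega)=F(\omega/\alpha)-\omega_0.
\]
If (\ref{loc}) holds and (\ref{glob}) fails, then $Y(\omega)=0$ for some $0<\omega<\alpha/\sqrt a$, where $X(\omega)<0$. In that case $z_1=z_2=\sqrt{-X(\omega)}\,e^{i\omega t}$ is a periodic solution of (\ref{SL}), and the death is not global.

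Now assume (\ref{glob}), and consider the quadratic $P_2=(\alpha^2+\omega^2)X$ and the monic cubic $P_3=(\alpha^2+\omega^2)Y$. Every real zero of $P_3$ exceeds $\alpha/\sqrt a$, so $P_2$ is positive there. At non-real zeros of $P_3$ we have $P_2\neq0$, since $P_2$ has only real zeros. For small $\epsilon>0$, the polynomial $P_2-\epsilon(1+\omega^2)^2$ has the same two properties. Near the zeros of $P_3$ it therefore has an analytic square root that commutes with complex conjugation. Let $R$ be the real polynomial of degree at most two that interpolates this square root at the zeros of $P_3$, counted with multiplicity. Then $P_3$ divides $R^2+\epsilon(1+\omega^2)^2-P_2$, so
\[
P_2+\ell P_3=R^2+\epsilon(1+\omega^2)^2>0
\]
for a real polynomial $\ell(\omega)=q\omega+\ell_0$. Comparing the coefficients of $\omega^4$ shows that $q>0$.

For $\gamma>0$, take $w=1+\gamma+i\ell_0$ and $h=-\gamma\delta$, with $\delta$ the unit mass at zero. This gives the admissible multiplier $M_+=1+i\ell$, $M_-=1+2\gamma+i\ell$, for which
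\[
\Rea\left[\overline{M_+}\Delta_+\right]=X+\ell Y>0,\qquad
\Rea\left[\overline{M_-}\Delta_-\right]\geq(1+2\gamma)a+\ell\,\Ima\Delta_-.
\]
The last term tends to $+\infty$ as $|\omega|\to\infty$ and is thus bounded below. So (\ref{freq}) holds for large $\gamma$, and Theorem~\ref{T1} gives global amplitude death.

It remains to compare the two regions. If (\ref{loc}) holds and (\ref{glob}) fails, the maximum in (\ref{glob}) is attained at an interior point $x$. There $F'(x)=0$ gives $\alpha=K(x^2-1)/(1+x^2)^2$, while $x<a^{-1/2}$ gives $K<1+x^{-2}$. Hence
\[
\omega_0\leq F(x)=\frac{2Kx^3}{(1+x^2)^2}<\frac{2x}{1+x^2}\leq1.
\]
Conversely, for $\omega_0<1$ we can choose $\max(1,2\omega_0)<K<1+\omega_0^2$ and $0<\alpha<\omega_0\sqrt a-a$. Then (\ref{loc}) holds, but (\ref{glob}) fails, because $a<1$ and $F(1)>K/2>\omega_0$. We have proved the following.

\begin{theorem}\label{T7}
For the weak kernel with $\theta=0$, global amplitude death occurs if and only if (\ref{glob}) holds. For $\omega_0\geq1$ this is equivalent to local amplitude death. For every $\omega_0<1$ there is a non-empty open set of parameters $(K,\alpha)$ in which a periodic solution coexists with the linearly stable steady state.
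\end{theorem}

As an example, take $\omega_0=11/16$, $K=5/4$ and $\alpha=1/16$. The steady state is linearly stable, since $F(a^{-1/2})=10/16$, and yet direct substitution shows that $z_1=z_2=\sqrt{3/8}\,e^{it/16}$ solves (\ref{SL}).

\section{Discussion}\label{Disc}

In this paper we have examined when the linear theory of amplitude death describes the full nonlinear dynamics of delay-coupled Stuart-Landau oscillators. Linear stability limits how fast the phase of the characteristic function can decrease along the imaginary axis. This limit is exactly the frequency inequality for the multiplier $\Delta'+\beta\Delta$, and condition (\ref{main}) ensures that the cubic term has the right sign against that multiplier.

For a discrete delay, local and global amplitude death always coincide. For uniform and gamma kernels with zero coupling phase, they coincide for all coupling strengths, mean delays and widths once the frequency exceeds an explicit threshold. Amplitude death that persists under all translations of a kernel is always global. In these cases the known stability diagrams describe the fate of every initial condition. The weak kernel shows that this is not automatic, since for $\omega_0<1$ part of the linear death region contains periodic solutions. We have not determined the stability of those solutions.

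Several cases remain open. The conditions of Theorems~\ref{T2}--\ref{T4} and~\ref{T6} are sufficient for the equivalence, but we do not claim that the thresholds $6$ and $9.8$ are optimal; for the weak kernel the optimal threshold is $1$. Wide kernels with a large coupling phase are only partly covered, and gamma kernels of non-integer order are covered only by Theorems~\ref{T1} and~\ref{T5}. The proofs also use identical oscillators and a real cubic coefficient. It would be natural to ask next how much survives with detuning or an amplitude-dependent frequency.

\end{document}
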